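\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lin}{\mathsf{in}}
\newcommand{\lon}{\mathsf{on}}
\newcommand{\lout}{\mathsf{out}}
\newcommand{\lfree}{\mathsf{free}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ourparagraph}[1]{\vspace{0.1in}\noindent\textbf{#1}}

\title{Counting Poisson--Delaunay Cells of Order $k$ by Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edelsbrunner and Nikitenko computed the expected number of cells of given
dimension and bounded radius in an order-$k$ Poisson--Delaunay mosaic,
extending discrete Morse theory for the purpose.
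We show that their formula is the order-$1$ formula after a change of variables.
The reason is an identity, valid for every locally finite set, between the
cells of all orders and the ordinary Delaunay simplices of a random subset.
Its proof uses only convexity.
Thinning also gives their formula for the areas of the Voronoi skeleta.
\end{abstract}

\section{Introduction}
\label{sec:1}

Fix a locally finite set $X \subseteq \R^n$ and an integer $k \geq 1$.
For a subset $Q$ of $k$ points, $\dom(Q)$ consists of the $p \in \R^n$ with
$\|p-x\| \leq \|p-x'\|$ whenever $x \in Q$ and $x' \in X \setminus Q$.
These domains form the \emph{order-$k$ Voronoi tessellation},
and we call their non-empty faces \emph{Voronoi polyhedra}.
The dual is the \emph{order-$k$ Delaunay mosaic}, $\Del_k(X)$,
which has one $j$-cell for each polyhedron of dimension $n-j$; see \cite{Aur90}.
Write $r_k(p)$ for the distance from $p$ to its $k$-th nearest point in $X$.
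The \emph{radius} of a cell is the minimum of $r_k$ over the dual polyhedron,
and its \emph{center} is the point where this minimum is attained.

In the two theorems, both due to Edelsbrunner and Nikitenko \cite{EdNi19},
$X$ is a stationary Poisson process of density $\rho > 0$.
Almost surely it is in \emph{general position}:
any $n+1$ of its points are affinely independent, and no $n+2$ lie on a sphere.
Let $\eta_\ell^{k,n}$ be the $\ell$-dimensional measure of the union of the
$\ell$-dimensional Voronoi polyhedra within a unit cube, so that $\eta_n^{k,n} = 1$.

\begin{theorem}[Expected Area]
\label{thm:area}
For $k \geq 1$ and $0 \leq \ell < n$, set $\alpha = n-\ell+\ell/n$. Then
\begin{align}
  \E[\eta_\ell^{k,n}] &= \rho^{\frac{n-\ell}{n}} A
     \sum_{i=\max\{0,k+\ell-n\}}^{k-1} \frac{\Gamma(\alpha+i)}{i!} ,
     \quad \text{where} \label{eqn:area} \\
  A &= \frac{2^{n-\ell+1} \pi^{\frac{n-\ell}{2}}}{n\,(n-\ell+1)!} \cdot
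     \frac{\Gamma\big(\frac{n^2-n\ell+\ell+1}{2}\big)\,
           \Gamma\big(1+\frac n2\big)^{\alpha}}
          {\Gamma\big(\frac{n^2-n\ell+\ell}{2}\big)\,
           \Gamma\big(\frac{n+1}{2}\big)^{n-\ell}\,
           \Gamma\big(\frac{\ell+1}{2}\big)} . \nonumber
\end{align}
\end{theorem}

The main theorem is stated in terms of constants introduced by
Edelsbrunner, Nikitenko and Reitzner \cite{ENR17}.
A set of $u+1$ affinely independent points has \emph{type} $(v,u)$ if the
center of its smallest circumsphere has exactly $v+1$ positive barycentric
coordinates; generically, this means that $u-v$ facets are visible from the center.
Then $C_{v,u}^n \, \rho$ is the expected number, per unit volume, of subsets of $X$
of this type whose smallest circumspheres have no point of $X$ inside.

Given a Borel set $\Omega$ of volume $\|\Omega\|$ and $0 \leq r_0 \leq \infty$,
let $d_j^{k,n}$ count the $j$-cells of $\Del_k(X)$ with center in $\Omega$
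and radius at most $r_0$.
We abbreviate $T = \rho \nu_n r_0^n$, with $\nu_n$ the volume of the unit ball,
and write $\gamma(a,T) = \int_0^T \tau^{a-1} e^{-\tau} \dd\tau$.
As usual, $1/\Gamma$ vanishes at the non-positive integers.

\begin{theorem}[Expected Number of Cells]
\label{thm:number}
For $k \geq 1$ and $1 \leq j \leq n$,
\begin{align}
  \E[d_j^{k,n}] &= \rho \|\Omega\| \sum_{u=j}^n \sum_{v=1}^u C_{v,u}^n
     \sum_{g=1}^{\min\{k,u\}} \frac{\gamma(u+k-g,T)}{\Gamma(k-g+1)\Gamma(u)}
     \sum_{t=t_0}^{t_1} \binom{v+1}{t} \binom{u-v}{t+j-v} ,
  \label{eqn:number}
\end{align}
where $t_0 = \max\{0, v-j, g-j\}$ and $t_1 = \min\{v+1, u-j, g-1\}$.
For $k \geq 2$,
\begin{align}
  \E[d_0^{k,n}] &= \rho \|\Omega\| \sum_{u=1}^n \sum_{v=1}^u C_{v,u}^n
     \frac{\gamma(u+k-v-1,T)}{\Gamma(k-v)\Gamma(u)} .
  \label{eqn:vertices}
\end{align}
\end{theorem}

The proof in \cite{EdNi19} classifies the cells, groups them into the
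intervals of a relaxed discrete Morse function, counts the cells in each
type of interval, and repeats the Blaschke--Petkantschin computation of
\cite{ENR17} with points allowed inside the sphere.
The Morse theory was developed further in \cite{EdOs21,ReBo24},
but we know of no proof of Theorem \ref{thm:number} that avoids
the order-$k$ intervals.

We replace all these steps by one observation.
Requiring a point to be \emph{inside} or \emph{outside} a sphere yields
the same two smallest spheres as requiring it to be \emph{on} the sphere
or deleting it.
This trades interior points for deleted points, and deleting points at
random from a Poisson process only lowers its density.
Both theorems thus follow from their earlier known cases $k=1$,
found in \cite[Theorem 10.2.4]{ScWe08} and \cite{ENR17}.
Whereas \cite{EdNi19} adapts the proofs of these two results,
we need only their statements.
We also include a short proof of the second, so that
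Theorem \ref{thm:number} ultimately rests on the Slivnyak--Mecke formula alone.

Passing to a random subset in order to count spheres with points inside is
the method of Clarkson and Shor \cite{ClSh89}.
It applies directly to Theorem \ref{thm:area} and to $n$-cells,
but not to cells of lower dimension, whose smallest spheres may be
held in place by points that must stay inside.
The observation above, a variant of the additivity of the nearest-point map in
convex geometry \cite[Chapter 4]{Sch14}, removes this obstacle.
Encoding cells by partitions of $X$ is standard \cite{AnWe03,EdOs21,ScSp06},
and generating polynomials like ours, with similar substitutions,
are used for levels in arrangements in \cite{StWa25}.
We have not found the thinning identity, Lemma \ref{lem:thinning}, in the literature.

\ourparagraph{Outline.}
Section \ref{sec:2} encodes cells as labelings and proves the exchange relation.
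Section \ref{sec:3} derives the thinning identity.
Section \ref{sec:4} proves the two theorems.
Section \ref{sec:5} records a further consequence,
and Appendix \ref{app:A} reproves the order-$1$ count.

\section{Labeled Spheres}
\label{sec:2}

This section is deterministic.
We describe each cell by a convex optimization problem
and compare four such problems that differ in one constraint.

\ourparagraph{Smallest spheres.}
We identify a sphere with the pair $(p,c) \in \R^{n+1}$ in its
\emph{power function}, $\pi(x) = \|x\|^2 - 2\langle x,p \rangle + c$.
The center is $p$, and the squared radius is $w = \|p\|^2 - c$,
which we allow to be negative.
A point $x$ is inside, on, or outside the sphere if $\pi(x)$
is negative, zero, or positive.
Note that $\pi(x)$ is affine and $w$ is convex in $(p,c)$.

A \emph{labeling} marks each $x \in X$ as $\lin$, $\lon$, $\lout$, or $\lfree$.
A sphere \emph{obeys} it if $\pi(x) \leq 0$, $\pi(x) = 0$, $\pi(x) \geq 0$
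in the first three cases; free points impose no condition.
The obeying spheres form a closed convex set.
On this set $w$ has at most one minimizer, the \emph{smallest sphere}
of the labeling, since the midpoint of two would have smaller $w$.
If some $x$ is marked $\lin$ or $\lon$, then $w \geq \|x-p\|^2$,
so the smallest sphere exists unless the set is empty.
Otherwise we can increase $c$ indefinitely, and there is no smallest sphere.

Local minima of a convex function are global, and a small perturbation
of a sphere keeps the points of $X$ inside and outside it on their sides.
Hence, \emph{whether an obeying sphere is the smallest depends only on the
points on that sphere and their labels}.
We refer to this as \emph{locality}.

\ourparagraph{Cells.}
For disjoint finite $I, U \subseteq X$, let $(I,U)$ be the labeling that marks
$I$ as $\lin$, $U$ as $\lon$, and all other points as $\lout$.
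Let $F(I,U)$ be the set of centers of the spheres that obey it.

\begin{lemma}[Cells as Labelings]
\label{lem:cells}
Let $X$ be in general position.
The order-$k$ Voronoi polyhedra are, without repetition, the non-empty sets
$F(I,U)$ with
\begin{align*}
  U = \emptyset,\ |I| = k   &\qquad \text{for dimension } n, \\
  |U| = j+1,\ k-j \leq |I| \leq k-1 &\qquad \text{for dimension } n-j < n.
\end{align*}
The dual cell has the center and radius of the smallest sphere of $(I,U)$.
\end{lemma}
\begin{proof}
We have $F(Q,\emptyset) = \dom(Q)$.
A proper face of this domain arises by turning some inequalities
$\|p-x\| \leq \|p-x'\|$ into equations.
For $p \in \dom(Q)$, such an equation says that both distances equal $r_k(p)$.
The face is therefore $F(I,U)$, where $U$ collects the points in these
equations and $I = Q \setminus U$, so that $|I| < k < |I|+|U|$.
Conversely, a non-empty $F(I,U)$ with these sizes is a face of $\dom(Q)$
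for any $k$-set $Q$ between $I$ and $I \cup U$.
In all cases, the least radius of an obeying sphere with center $p \in F(I,U)$
is $r_k(p)$, which proves the last claim.

The points of $X$ on an obeying sphere are affinely independent,
so some affine function takes the values $-1, 0, 1$ on those marked
$\lin, \lon, \lout$.
Adding a small positive multiple of it to $\pi$ gives a sphere with exactly $I$
inside and exactly $U$ on it.
The centers of such spheres are thus dense in $F(I,U)$,
and they form an open subset of the plane of points equidistant from $U$.
This gives the dimension.
Each of these centers determines $(I,U)$, so there is no repetition.
\end{proof}

\ourparagraph{Exchange.}
For a labeling $L$, set $f(L) = 1$ if $L$ has a smallest sphere and this sphere
has center in $\Omega$ and radius at most $r_0$. Set $f(L) = 0$ otherwise.

\begin{lemma}[Exchange]
\label{lem:exchange}
Let $L_\lin, L_\lon, L_\lout, L_\lfree$ be labelings that agree except at one
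point $x$, which they mark as indicated. Then
\begin{align}
  f(L_\lin) + f(L_\lout) &= f(L_\lon) + f(L_\lfree) .
  \label{eqn:exchange}
\end{align}
\end{lemma}
\begin{proof}
If no sphere obeys $L_\lin$, then none obeys $L_\lon$,
and the same spheres obey $L_\lout$ and $L_\lfree$.
So assume that $L_\lin$ has a smallest sphere, $\Sigma$.

If $x$ is on $\Sigma$, then $\Sigma$ is also the smallest sphere of $L_\lon$.
Moreover, $\Sigma$ obeys $L_\lout$, and every sphere that obeys $L_\lfree$
but not $L_\lout$ obeys $L_\lin$ and is therefore larger than $\Sigma$.
Hence $f(L_\lout) = f(L_\lfree)$.

If $x$ is inside $\Sigma$, then $\Sigma$ is the smallest sphere of $L_\lfree$, by locality.
The segment from any sphere $\Sigma'$ obeying $L_\lout$ to $\Sigma$ contains a
sphere obeying $L_\lon$, which by convexity is no larger than $\Sigma'$.
Hence $f(L_\lout) = f(L_\lon)$.
\end{proof}

\section{Thinning}
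\label{sec:3}

We now use the exchange relation to eliminate the label $\lin$.
Assume that $\Omega$ is bounded and $r_0$ is finite,
and collect the cells of all orders in the polynomial
\begin{align*}
  \Phi_X(y,z) &= \sum_{(I,U)} f(I,U) \, y^{|U|} z^{|I|} .
\end{align*}
Let $X_s$ be the random subset that keeps each point of $X$ independently
with probability $s$.

\begin{lemma}[Thinning Identity]
\label{lem:thinning}
For every locally finite $X$, every $0 \leq z < 1$, and $s = 1-z$,
\begin{align}
  \Phi_X(y,z) &= \E\Big[ \Phi_{X_s} \Big( \frac{y+z}{s}, 0 \Big) \Big] .
  \label{eqn:thinning}
\end{align}
\end{lemma}
\begin{proof}
Take a closed ball that contains all spheres with center in $\Omega$
and radius at most $r_0$.
By locality, the points outside this ball affect neither side,
so we may assume that $X$ is finite.
Assign weights to the four labels at each point, and weigh a labeling by the
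product of the weights of its labels:
\[
  \begin{array}{l|cccc}
                        & \lin & \lon & \lout & \lfree \\ \hline
    \text{old weights}  & z    & y    & 1     & 0      \\
    \text{new weights}  & 0    & y+z  & 1-z   & z
  \end{array}
\]
With the old weights, the weighted sum of $f(L)$ over all labelings is $\Phi_X(y,z)$.
The two rows differ by $z \cdot (-1,1,-1,1)$, so by \eqref{eqn:exchange}
the sum does not change if we switch one point to the new weights.
Switch all points, one at a time.
A labeling that marks $U$ as $\lon$, $Y \setminus U$ as $\lout$,
and $X \setminus Y$ as $\lfree$ now has weight
\[
  z^{|X \setminus Y|} s^{|Y|} \cdot \Big( \frac{y+z}{s} \Big)^{|U|} ,
\]
and all other labelings have weight zero.
The first factor is the probability that $X_s = Y$,
and summing over $U$ and $Y$ gives \eqref{eqn:thinning}.
\end{proof}

\section{Counting}
\label{sec:4}

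From here on, $X$ is a stationary Poisson process of density $\rho$.
Then $X_s$ is one of density $s\rho$, and it remains to substitute.

\ourparagraph{Order one.}
The coefficient of $y^{j+1}$ in $\Phi_X(y,0)$ is $d_j^{1,n}$,
the number of ordinary Delaunay $j$-simplices with center in $\Omega$ and
radius at most $r_0$, and the constant term is zero.
The expectations of these numbers are given in \cite[Corollary 2]{ENR17}.
Multiplying by $y^{j+1}$ and summing puts that result in the following form,
which is also proved in Appendix \ref{app:A}.

\begin{proposition}[Order-$1$ Count]
\label{prop:one}
\begin{align}
  \E[\Phi_X(y,0)] &= \rho \|\Omega\| \Big[ y + \sum_{1 \leq v \leq u \leq n}
     C_{v,u}^n \, y^{v+1} (1+y)^{u-v} \, \frac{\gamma(u,T)}{\Gamma(u)} \Big] .
  \label{eqn:one}
\end{align}
\end{proposition}

\ourparagraph{Proof of Theorem \ref{thm:number}.}
By monotone convergence, we may assume that $\Omega$ is bounded and $r_0$ is finite.
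Lemma \ref{lem:thinning} tells us to replace $\rho$, $T$, $y$, $1+y$
in \eqref{eqn:one} by $s\rho$, $sT$, $(y+z)/s$, $(1+y)/s$.
Since
\[
  s^{-u} \gamma(u,sT) = \int_0^T \tau^{u-1} e^{-\tau} e^{z\tau} \dd\tau
    = \sum_{m \geq 0} \frac{\gamma(u+m,T)}{m!} \, z^m ,
\]
the result, for $y \geq 0$ and $0 \leq z < 1$, is
\begin{align}
  \frac{\E[\Phi_X(y,z)]}{\rho} &= \|\Omega\| \Big[ y + z +
     \sum_{1 \leq v \leq u \leq n} C_{v,u}^n \, (y+z)^{v+1} (1+y)^{u-v}
     \sum_{m \geq 0} \frac{\gamma(u+m,T)}{m! \, \Gamma(u)} \, z^m \Big] .
  \label{eqn:master}
\end{align}
Both sides are convergent power series with non-negative coefficients,
so we may compare coefficients.

By Lemma \ref{lem:cells}, $d_0^{k,n}$ is the coefficient of $y^0 z^k$ in $\Phi_X$.
For $k \geq 2$, this selects $m = k-v-1$ in \eqref{eqn:master},
which gives \eqref{eqn:vertices}.

For $j \geq 1$, $d_j^{k,n}$ is the sum of the coefficients of $y^{j+1} z^i$
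over $k-j \leq i \leq k-1$.
The coefficient of $y^{j+1} z^t$ in $(y+z)^{v+1} (1+y)^{u-v}$ is
$\binom{v+1}{t} \binom{u-v}{t+j-v}$,
which is non-zero iff $0 \leq t \leq v+1$ and $v-j \leq t \leq u-j$.
Writing $m = k-g$, the condition on $i = m+t$ reads $g-j \leq t \leq g-1$.
Together, these inequalities say $t_0 \leq t \leq t_1$.
They force $u \geq j$ and $1 \leq g \leq u$, and $m \geq 0$ means $g \leq k$.
This gives \eqref{eqn:number}. \qed

\ourparagraph{Proof of Theorem \ref{thm:area}.}
Set $u = n-\ell$.
Let $a_i$ be the expected sum of the $\ell$-dimensional measures,
within a unit cube, of the sets $F(I,U)$ with $|U| = u+1$ and $|I| = i$.
By Lemma \ref{lem:cells}, $\E[\eta_\ell^{k,n}]$ is the sum of the $a_i$
over the range in \eqref{eqn:area}.
The classical case $k=1$ states that $a_0 = \rho^{u/n} A \, \Gamma(\alpha)$;
see \cite[Theorem 10.2.4]{ScWe08}.

Fix $X$ and $u+1$ of its points, $U$.
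Almost every point $p$ of the $\ell$-plane equidistant from $U$ lies in $F(I,U)$
for exactly one $I$.
Such a $p$ lies in an order-$1$ Voronoi polyhedron of $X_s$ defined by $U$
iff $U$ is kept and $I$ is deleted, which has probability $s^{u+1} z^{|I|}$.
Integrating over $p$, summing over $U$, and taking expectations, we get
$\sum_i a_i s^{u+1} z^i = s^{u/n} a_0$.
Since $u+1-u/n = \alpha$, this says $\sum_i a_i z^i = a_0 (1-z)^{-\alpha}$.
By the binomial series, $a_i = \rho^{u/n} A \, \Gamma(\alpha+i)/i!$,
and \eqref{eqn:area} follows. \qed

\section{Discussion}
\label{sec:5}

The proof shows that the counts of order $k$ are determined by the
numbers of Delaunay simplices, with no need to separate these by type.
Let $D_u \rho$ be the expected number of $u$-simplices of $\Del_1(X)$ per unit volume.
Letting $r_0 \to \infty$ in Lemma \ref{lem:thinning} gives
\[
  \E[\Phi_X(y,z)] = \rho \|\Omega\| \sum_{u=0}^n D_u \, (y+z)^{u+1} (1-z)^{-u} .
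\]
Extracting coefficients as before, for $j \geq 1$ on the left and $k \geq 2$ on the right,
\[
  \frac{\E[d_j^{k,n}]}{\rho\|\Omega\|}
    = \sum_{u=j}^n \binom{u+1}{j+1}
      \left[ \binom{k+j-1}{u} - \binom{k-1}{u} \right] D_u ,
  \qquad
  \frac{\E[d_0^{k,n}]}{\rho\|\Omega\|} = \sum_{u=1}^n \binom{k-2}{u-1} D_u .
\]
In the plane, $(D_0,D_1,D_2) = (1,3,2)$ yields the familiar
$2k-1$ vertices, $6k-3$ edges, and $4k-2$ triangles per point.
In general, $(u+1) D_u$ is the expected number of $(n-u)$-faces of the typical
Poisson--Voronoi cell, which Kabluchko \cite{Kab21} has computed.
The total counts are thus explicit for all $n$ and $k$.

Our argument only counts.
It does not recover the shapes of the cells or the structure of the intervals
described in \cite{EdNi19}, which matter for the topology of multiple covers.
On the other hand, Lemma \ref{lem:thinning} holds for every locally finite set,
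so it applies to any point process whose thinnings are understood.

\appendix
\section{Order One}
\label{app:A}

For completeness, we prove Proposition \ref{prop:one}.
The first step is the optimality criterion of Bauer and Edelsbrunner \cite{BaEd17}.
The second is a scaling argument in the spirit of M{\o}ller and Zuyev \cite{MoZu96}.

Consider a sphere with center $p$ and no point of $X$ inside.
Let $S$ be the set of points of $X$ on it, and let $\emptyset \neq U \subseteq S$.
Adding an affine function $h$ to $\pi$ changes $w$ by $\|\nabla h\|^2/4 - h(p)$.
By locality and rescaling of $h$, the sphere is the smallest for $(\emptyset,U)$
iff $h(p) \leq 0$ for every affine $h$ that vanishes on $U$ and is non-negative on $S$.
The values of $h$ on $S$ can be prescribed freely, so this holds iff $p$ lies
in the affine hull of $S$, and $U$ contains every point at which $p$ has a
positive barycentric coordinate.
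Hence $\Phi_X(y,0)$ is almost surely the sum of $y^{v+1}(1+y)^{u-v}$ over all
sets $S \subseteq X$, of any type $(v,u)$, whose smallest circumspheres are empty,
centered in $\Omega$, and of radius at most $r_0$.
Singletons contribute $\rho\|\Omega\| y$ in expectation.
Larger sets have $v \geq 1$: if $\lambda$ were the only positive coordinate and
$r > 0$ the radius, the triangle inequality would give $\lambda r \leq (\lambda-1) r$.

Fix a type with $u \geq 1$, and consider the tuples in $(\R^n)^{u+1}$ of this type
whose smallest circumspheres have center in $\Omega$ and enclose volume at most $b$.
Their Lebesgue measure is finite for bounded $\Omega$ and invariant under
translations of $\Omega$, so it equals $\|\Omega\| M(b)$ for some function $M$.
Dilation by $b^{1/n}$ shows $b M(b) = b^{u+1} M(1)$.
By the Slivnyak--Mecke formula \cite[Corollary 3.2.3]{ScWe08},
the expected number of the sets $S$ of this type is $\rho^{u+1}/(u+1)!$ times
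the integral, over the tuples, of the probability that the sphere is empty:
\[
  \frac{\rho^{u+1}}{(u+1)!} \, \|\Omega\| \int_0^{\nu_n r_0^n} e^{-\rho b} \dd M(b)
   = \frac{u M(1)}{(u+1)!} \, \rho \|\Omega\| \, \gamma(u,T) .
\]
Setting $r_0 = \infty$ identifies the constant factor as $C_{v,u}^n/\Gamma(u)$,
which proves \eqref{eqn:one}. \qed

\end{document}
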